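\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Holant}{\mathrm{Holant}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\title{A Short Proof of the Holant Dichotomy for\\
3-Regular Graphs with Complex Edge Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the dichotomy theorem of Kowalczyk and Cai for
$3$-regular graphs with a complex symmetric edge function, including its
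planar part. It rests on two observations:
(1) the eigenvalues of the ladder gadget, divided by its antisymmetric
eigenvalue, satisfy $(1-\lambda_1)(1-\lambda_2)(1-\lambda_3)=2$ for every
nondegenerate edge function; and
(2) three pairwise independent unary signatures suffice to turn an iteration
of higher arity into an interpolation of all unary signatures.
Every calculation is done by hand, and the only hardness result assumed is
that of counting vertex covers in planar $3$-regular graphs.
\end{abstract}

\section{Introduction}

Fix a symmetric function $g:\{0,1\}^2\to\mathbb C$. Given a $3$-regular graph
$G=(V,E)$, we wish to evaluate
\[
  \Holant(G)=\sum_{\sigma:V\to\{0,1\}}\ \prod_{\{v,w\}\in E}
  g(\sigma(v),\sigma(w)).
\]
As in \cite{KC}, graphs may have loops and parallel edges.

This is a Holant Problem in the sense of Cai, Lu, and Xia
\cite{CLX08,CLX09}. It is also the weighted graph homomorphism problem for a
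$2\times2$ matrix, with all degrees required to be three. Without that
requirement, homomorphism problems have been classified for every complex
symmetric matrix \cite{CCL}. The requirement matters: it rules out the usual
reductions, which change degrees, and it makes some hard problems easy.

Write $g=[g(0,0),g(0,1),g(1,1)]$. When $g(0,1)=0$, only assignments that are
constant on each component contribute, and the problem is trivial. In all
other cases we can scale $g$ to the form $[a,1,b]$, and we call the resulting
problem $\Hol(a,b)$. For example, $\Hol(0,1)$ counts vertex covers. We reprove
the following theorem.

\begin{theorem}[Kowalczyk and Cai \cite{KC}]\label{thm:main}
For $a,b\in\mathbb C$ put $X=ab$ and $Z=\bigl(\frac{a^3+b^3}{2}\bigr)^2$.
The problem $\Hol(a,b)$ has a polynomial time algorithm if
\begin{enumerate}
\item $X=1$, or
\item $X=Z=0$, or
\item $X=-1$ and $Z\in\{0,-1\}$,
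\end{enumerate}
and otherwise it is \#P-hard. On planar inputs it has a polynomial time
algorithm if one of these conditions holds or $X^3=Z$, and otherwise it is
\#P-hard.\footnote{Hardness is under polynomial time Turing reductions. All
numbers in our reductions lie in the fixed field $\mathbb Q(a,b)$. One may
compute exactly in that field on a Turing machine, or work in the
Blum--Shub--Smale model.}
\end{theorem}

We first recall how this has been proved. Boolean edge functions were
classified in \cite{CLX08}, and real ones, by extensive symbolic computation,
in \cite{CLX09}. Kowalczyk and Cai iterate a gadget to interpolate all unary
signatures, a method that goes back to Valiant \cite{Val} and Vadhan
\cite{Vad}, and then reduce from \textsc{Vertex Cover}. The difficulty is to
find, for every hard $(a,b)$, a gadget whose iterates do not repeat up to a
scalar. Their proof (we refer throughout to the arXiv version) has sixteen
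numbered gadgets. It uses two Eigenvalue Shifted Pairs, treats three
exceptional curves separately, and covers real $ab$ and $a^3+b^3$ by a
cylindrical decomposition carried out on a computer. It also appeals to
earlier dichotomies for $\Hol(0,-1)$ and for part of the case $a=b$.

The theorem was later extended to $k$-regular graphs \cite{CK} and to
asymmetric edge functions \cite{CKW}. The second of these papers, by Cai,
Kowalczyk, and Williams, is the closest to ours in method. It works with full
$4\times4$ transition matrices, that of the ladder among them, and its Group
Lemma interpolates unary signatures from an infinite group of such matrices by
means of projector gadgets. Theorem~\ref{thm:main} is still used as an
ingredient in new classifications \cite{Liu}. The recent general Holant
dichotomies \cite{LMW,Zhou} have much longer proofs, and they classify
problems on unrestricted graphs, not planar ones.

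We keep the overall plan of \cite{KC}, and our recursive and unary gadgets all
appear there. The proof becomes short for two reasons.
(1) The ladder gadget has an antisymmetric eigenvector, with eigenvalue
$ab-1$, which is invisible in symmetric signature notation. Measured against
this eigenvalue, the other three satisfy an identity that does not involve $a$
or $b$. Comparing the identity with its complex conjugate shows that the ladder
alone succeeds, except on one real line and at two points in the coordinates
$(ab,a^3+b^3)$. Two $2\times2$ matrices settle what is left.
(2) To make use of the extra eigenvalue we must pass from arity four to arity
one. We show that it is enough to cap the surplus edges with any three pairwise
independent unary signatures. No finisher or projector gadgets need to be
designed, no condition on a starting vector needs to be checked, and the
iterated matrix may be singular. The same lemma handles $a^3=b^3$, where the
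problem is hard only on nonplanar graphs.

Section~\ref{sec:background} fixes notation and states the three results we
quote. Section~\ref{sec:interpolation} proves a general criterion for
hardness. Section~\ref{sec:complex} gives the algorithms, proves the ladder
identity, and verifies the criterion in all remaining cases.

\section{Notation and Background}\label{sec:background}

A \emph{signature} is a function $\{0,1\}^d\to\mathbb C$. A symmetric one is
written $[f_0,\dots,f_d]$, listing its values by Hamming weight. Thus the
equalities $=_2$ and $=_3$ are $[1,0,1]$ and $[1,0,0,1]$. We treat unary
signatures as column vectors and binary signatures as $2\times2$ matrices.

Let $\cG$ and $\cR$ be finite sets of signatures, called \emph{generators} and
\emph{recognizers}. An instance of $\#\cG\mid\cR$ is a bipartite graph with
generators at the vertices of one side and recognizers at those of the other,
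arities matching degrees. Its value is the sum, over all $0$-$1$ assignments to
the edges, of the product of the values of the signatures. Throughout we put
\[
  A=\begin{bmatrix}a&1\\1&b\end{bmatrix},\qquad
  X=ab,\qquad Y=a^3+b^3,\qquad \delta=\det A=X-1 .
\]
Subdividing every edge identifies $\Hol(a,b)$ with $\#\{A\}\mid\{=_3\}$, and
this respects planarity.

We quote three standard results.
\begin{description}
\item[(F1)] Counting the vertex covers of a planar $3$-regular graph is
\#P-hard \cite{XZZ}.
\item[(F2)] Given integers $c_j$ and $c_{jk}$, the sum of
$\ii^{\sum_j c_jx_j+2\sum_{j<k}c_{jk}x_jx_k}$ over $x\in\{0,1\}^n$ can be
computed in polynomial time, where $\ii=\sqrt{-1}$. This is the affine case of
\cite{CLX14}.
\item[(F3)] The weighted sum of the perfect matchings of an edge-weighted
planar graph can be computed in polynomial time \cite{Kas}.
\end{description}

\subsection{Gadgets}

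A \emph{gadget} is an instance with some dangling edges. Summing over the
internal edges gives its signature, a function of the dangling edges. A dangling
edge is an \emph{output} if it leaves a generator and an \emph{input} if it
leaves a recognizer. A gadget with only outputs can be used in place of a
generator, and one with only inputs in place of a recognizer. Known nonzero
scalar factors do not affect complexity.

A \emph{recursive gadget} of arity $r$ has $r$ outputs and $r$ inputs. We record
its whole signature as a $2^r\times2^r$ matrix $K$, with rows indexed by the
outputs. A chain of $k$ copies then has matrix $K^k$. A gadget is \emph{planar}
if it can be drawn in a disc with the dangling edges ending on the boundary. For
a recursive gadget we require the outputs on the left and the inputs on the
right, both in order from top to bottom.

The following constructions preserve planarity. Here $P,Q$ are binary
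generators and $w$ is a unary generator.
\begin{itemize}
\item Joining an input of one gadget to an output of another multiplies their
matrices or vectors.
\item Attaching $w$ to a copy of $=_3$ gives the binary recognizer $\diag(w)$.
\item Attaching both ends of $P$ to one copy of $=_3$ gives the unary
recognizer $\cl(P)=[P_{00},P_{11}]$.
\item Placing $P$ and $Q$ in parallel between two copies of $=_3$ gives the
binary recognizer $P\circ Q$, their entrywise product.
\end{itemize}

\section{Interpolation Techniques}\label{sec:interpolation}

\subsection{Interpolation from slices}

We begin with the usual interpolation step \cite{Val,Vad}.

\begin{lemma}\label{lem:interp}
Let $W$ be a two-dimensional space of signatures of a fixed arity. Suppose that
in time polynomial in $n$ we can list generator gadgets over $\cG\mid\cR$,
together with their signatures, so that these signatures lie in $W$ and $n+1$ of
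them are pairwise linearly independent. Then
$\#\cG\cup\{w\}\mid\cR\le_T\#\cG\mid\cR$ for every $w\in W$.
\end{lemma}

\begin{proof}
Take an instance with $n\ge1$ occurrences of $w$. If all of them are replaced
by $w'\in W$, the value is a homogeneous polynomial $p(w')$ of degree $n$ in
the two coordinates of $w'$. The oracle evaluates $p$ at every listed
signature. A nonzero homogeneous polynomial of degree $n$ vanishes on at most
$n$ lines through the origin. Hence these evaluations give a linear system of
full rank for the $n+1$ coefficients of $p$. Solve it and return $p(w)$.
\end{proof}

A signature $T$ of arity $d$ can be viewed as a $d$-linear form on
$\mathbb C^2$. Fix a set $S$ of three pairwise linearly independent vectors in
$\mathbb C^2$. A \emph{slice} of $T$ is a linear form obtained by leaving one
argument free and putting elements of $S$ in the others. There are
$d\,3^{d-1}$ ways to do this.

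\begin{lemma}\label{lem:slices}
If each slice of $T$ spans the same subspace as the corresponding slice of
$T'$, then $T$ and $T'$ are linearly dependent.
\end{lemma}

\begin{proof}
By hypothesis $T$ and $T'$ are nonzero on the same set $\Sigma\subseteq S^d$,
and the ratio $\rho=T'/T$ agrees at any two points of $\Sigma$ that differ in
only one position. We show that $\rho(x)=\rho(y)$ for all $x,y\in\Sigma$, by
induction on the number of positions in which they differ.

Suppose $x_j\ne y_j$. The slices of $T$ through $x$ and through $y$ with
position $j$ free are nonzero, so each vanishes on at most one element of $S$.
Choose an element of $S$ on which neither vanishes, and put it in position $j$
of both $x$ and $y$. The two points stay in $\Sigma$, keep their values of
$\rho$, and now differ in fewer positions. This completes the induction.

So $T'$ is a constant multiple of $T$ on $S^d$. Since $S$ spans $\mathbb C^2$,
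the same holds everywhere.
\end{proof}

\begin{definition}
A square matrix $K$ is \emph{aperiodic} if $K,K^2,K^3,\dots$ are pairwise
linearly independent.
\end{definition}

A matrix with two nonzero eigenvalues of different absolute value is aperiodic,
whether or not it is singular. Indeed, $cK^j+c'K^k=0$ with $j<k$ gives
$c+c'\mu^{k-j}=0$ for both eigenvalues $\mu$, and so $c=c'=0$.

The next lemma plays the role of the finisher gadgets of \cite{KC} and the
projector gadgets of \cite{CKW}. Its pigeonhole step is taken from \cite{KC}.

\begin{lemma}\label{lem:unary}
Let $A\in\cG$ and $X\ne1$. Suppose that over $\cG\mid\cR$ we can build three
pairwise linearly independent unary recognizers, and a recursive gadget of
arity $r\le2$ with aperiodic matrix $K$. Then
$\#\cG\cup\mathcal U\mid\cR\le_T\#\cG\mid\cR$ for every finite set $\mathcal U$
of unary signatures.
\end{lemma}

\begin{proof}
Chain $k$ copies of the recursive gadget and attach a copy of $A$ to each
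remaining input. This gives a generator $T_k=K^kA^{\otimes r}$ of arity
$2r\le4$. As $A$ is nonsingular, the $T_k$ are pairwise linearly independent.
Let $S$ consist of the three unary recognizers. Each $T_k$ has at most
$4\cdot3^3=108$ slices, and each slice is a unary generator gadget, obtained by
attaching members of $S$ to all outputs but one.

Given $n$, list the slices of $T_k$ for $1\le k\le(n+1)^{108}+1$. Suppose the
nonzero ones lie on at most $n$ lines through the origin. Then every listed
slice spans one of at most $n+1$ subspaces, counting $\{0\}$. So two of the
$T_k$ give the same subspace in every slice, contrary to
Lemma~\ref{lem:slices}. Hence the list contains $n+1$ pairwise independent
signatures, and Lemma~\ref{lem:interp} adds any one unary generator. The
hypotheses survive when $\cG$ grows, so we may add the members of $\mathcal U$
one at a time.
\end{proof}

\subsection{From unary signatures to vertex covers}

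As in \cite{KC}, we now simulate $[0,1,1]$ with the help of unary signatures.
One generic choice at the start avoids a division into cases.

\begin{lemma}\label{lem:or}
If $X\ne1$ and $(a,b)\ne(0,0)$, then a nonzero multiple of the generator
$[0,1,1]$ is realized by a planar gadget built from $A$, $=_3$, and unary
generators.
\end{lemma}

\begin{proof}
From binary generators $P$ and $Q$ we can build the generator $PDQ$ for any
diagonal matrix $D$. The matrix $A\diag(1,t)A$ has off-diagonal entry $a+bt$
and determinant $t\delta^2$. When $a+bt\ne0$ it is therefore a nonzero multiple
of some $B=[\alpha,1,\beta]$ with
\[
  \alpha\beta-1=\frac{t\delta^2}{(a+bt)^2}.
\]
This rational function of $t$ is not constant, since its numerator has odd
degree and its denominator has even degree. Fix an integer $t$ for which
$a+bt\ne0$ and $\alpha\beta\notin\{0,1,-1\}$, and build
\begin{align*}
  \Delta&=B\diag(\beta,-\alpha)B=(\alpha\beta-1)\,[\alpha,0,-\beta],\\
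  C&=B\diag(1,-\alpha^2)B=(1-\alpha\beta)\,[0,\alpha,1+\alpha\beta].
\end{align*}
Since $\Delta$ is diagonal and nonsingular, some diagonal $D$ satisfies
$\Delta D=\diag\bigl((1+\alpha\beta)/\alpha,\,1\bigr)$. Then
$\Delta DCD\Delta=(1-\alpha^2\beta^2)\,[0,1,1]$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\cG$ contain $A$ and let $\cR$ contain $=_3$, where $X\ne1$ and
$(a,b)\ne(0,0)$. Then $\#\cG\mid\cR$ is \#P-hard provided that over
$\cG\mid\cR$ we can build
\begin{enumerate}
\item three pairwise linearly independent unary recognizers, and
\item a recursive gadget of arity at most two with an aperiodic matrix.
\end{enumerate}
If these gadgets are planar, the problem is \#P-hard on planar inputs.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the set of unary generators used in Lemma~\ref{lem:or}. By
that lemma and Lemma~\ref{lem:unary},
\[
  \#\{[0,1,1]\}\mid\{=_3\}\ \le_T\ \#\cG\cup\mathcal U\mid\cR\
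  \le_T\ \#\cG\mid\cR .
\]
The first problem is \#P-hard on planar inputs by (F1). If the given gadgets
are planar, so are the gadgets $T_k$ and their slices. Both reductions then
only substitute planar gadgets for vertices of degree one or two, which
preserves planarity.
\end{proof}

\section{Complex Signatures}\label{sec:complex}

We start with the algorithms, all of which are known. If $a\ne0$ then
$A_{st}=a^{1-s-t}X^{st}$ for $s,t\in\{0,1\}$. So on a $3$-regular graph
\begin{equation}\label{eq:holant}
  \Holant(G)=a^{|E|}\sum_{\sigma}\,(a^{-3})^{\sum_{v}\sigma(v)}\,
  X^{\sum_{\{v,w\}\in E}\sigma(v)\sigma(w)} .
\end{equation}

\begin{lemma}\label{lem:normal}
If $a^3=b^3$, then $\Hol(a,b)$ is the same problem as $\Hol(c,c)$ for some $c$
with $c^2=X$ and $2c^3=Y$.
\end{lemma}

\begin{proof}
If $a=0$, take $c=0$. Otherwise take $c=a^2/b$, so that $c^3=a^3$ and $c^2=ab$.
Since $3$ divides $|E|$, the value \eqref{eq:holant} depends only on $a^3$
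and $X$.
\end{proof}

Call $(a,b)$ \emph{exceptional} if $X=1$, or $X=Y=0$, or $X=-1$ and
$Y\in\{0,\pm2\ii\}$. Note that $X=Y=0$ holds exactly when $a=b=0$.

\begin{theorem}\label{thm:easy}
$\Hol(a,b)$ has a polynomial time algorithm if $(a,b)$ is exceptional. It has
one on planar inputs if $a^3=b^3$.
\end{theorem}

\begin{proof}
If $X=1$, then \eqref{eq:holant} equals $a^{|E|}(1+a^{-3})^{|V|}$. If $a=b=0$,
we are counting proper $2$-colorings. If $X=-1$ and $Y\in\{0,\pm2\ii\}$, then
$a^3$ is a root of $z^2-Yz-1$ and hence a power of $\ii$. So (F2) evaluates
\eqref{eq:holant}.

For the planar claim we use Fisher's construction \cite{Fis}. By
Lemma~\ref{lem:normal} and the case $X=1$, we may assume $a=b\ne1$. Then
$A_{st}=p+q(-1)^{s+t}$ with $p=(a+1)/2$ and $q=(a-1)/2\ne0$. Expanding the
product over edges and summing over $\sigma$ gives
\[
  \Holant(G)=2^{|V|}q^{|E|}\sum_F(p/q)^{|F|},
\]
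where $F$ runs over the edge sets whose complement has even degree at every
vertex. These are the sets with degree $1$ or $3$ at every vertex. Replace each
vertex of $G$ by a triangle, with one old edge at each corner. The new graph is
planar, and restriction to the old edges is a bijection from its perfect
matchings to the sets $F$. Give old edges weight $p/q$ and new edges
weight $1$, and apply (F3).
\end{proof}

For hardness we use the three planar recursive gadgets of
Figure~\ref{fig:gadgets}, which are Gadgets 4, 11, and 15 of \cite{KC}. An edge
ending in a loop is the unary generator $u=A\cl(A)=[a^2+b,\ a+b^2]$, and the
three matrices are
\[
  L=(A\otimes A)\diag(a,1,1,b),\qquad
  M=A\diag(u),\qquad
  N=A\bigl(A\circ(MA)\bigr).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\begin{scope}
  \draw (0,0)--(1,0)--(1,1)--(0,1);
  \draw[dashed] (1,0)--(1.8,0) (1,1)--(1.8,1);
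  \fill (1,0) circle (2.2pt) (1,1) circle (2.2pt);
  \node at (0.9,-0.5) {(a) The ladder $L$};
\end{scope}
\begin{scope}[xshift=4.3cm]
  \draw (0,0)--(1,0)--(1,0.7) (1,0.95) circle (0.25);
  \draw[dashed] (1,0)--(1.8,0);
  \fill (1,0) circle (2.2pt) (1,0.7) circle (2.2pt);
  \node at (0.9,-0.5) {(b) The pendant $M$};
\end{scope}
\begin{scope}[xshift=8.4cm]
  \draw (0,0)--(1.8,0)--(1.3,0.5)--(0.8,0) (1.3,0.5)--(1.3,0.9)
        (1.3,1.15) circle (0.25);
  \draw[dashed] (1.8,0)--(2.6,0);
  \fill (0.8,0) circle (2.2pt) (1.8,0) circle (2.2pt)
        (1.3,0.5) circle (2.2pt) (1.3,0.9) circle (2.2pt);
  \node at (1.3,-0.5) {(c) The triangle $N$};
\end{scope}
\end{tikzpicture}
\caption{Recursive gadgets. Each dot is $=_3$ and each solid edge carries one
copy of $A$. Outputs are on the left, and the dashed edges are inputs.}
\label{fig:gadgets}
\end{figure}

\begin{lemma}[Ladder identity]\label{lem:identity}
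If $X\ne1$, the eigenvalues of $L$ are
$\delta,\delta\lambda_1,\delta\lambda_2,\delta\lambda_3$, where
\[
  (1-\lambda_1)(1-\lambda_2)(1-\lambda_3)=2,\qquad
  \lambda_1\lambda_2\lambda_3=X,\qquad
  \lambda_1+\lambda_2+\lambda_3=\frac{X+Y+1}{X-1}.
\]
\end{lemma}

\begin{proof}
The antisymmetric vector $(0,1,-1,0)^{\mathrm T}$ is fixed by $\diag(a,1,1,b)$,
and $A\otimes A$ multiplies it by $\det A=\delta$. The symmetric vectors
$(x,y,y,z)^{\mathrm T}$ form a complementary invariant subspace, on which $L$
acts in the coordinates $(x,y,z)$ by
\[
  L'=\begin{bmatrix}a^3&2a&b\\a^2&ab+1&b^2\\a&2b&b^3\end{bmatrix}.
\]
Call its eigenvalues $\delta\lambda_1,\delta\lambda_2,\delta\lambda_3$. The
second and third formulas follow from $\det L=\delta^4X$ and $\tr L'=X+Y+1$.
For the first, take $L'-\delta I$ and subtract $a$ times the middle row from the
top row and $b$ times the middle row from the bottom row. This gives
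\[
  \delta^3\prod_j(\lambda_j-1)=\det(L'-\delta I)
  =\det\begin{bmatrix}-\delta&0&-b\delta\\a^2&2&b^2\\-a\delta&0&-\delta\end{bmatrix}
  =2\delta^2(1-ab)=-2\delta^3 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:aperiodic}
If $(a,b)$ is not exceptional, then at least one of $L$, $M$, $N$ is aperiodic.
\end{lemma}

\begin{proof}
Suppose $L$ is not aperiodic. Since $\delta$ is a nonzero eigenvalue, every
nonzero $\lambda_j$ has absolute value $1$, and so satisfies
$1-\lambda_j=-\lambda_j\,\overline{(1-\lambda_j)}$. Multiply these equations.
The product of the factors $1-\lambda_j$ is the real number $2$, so
\begin{equation}\label{eq:sign}
  \prod_{\lambda_j\ne0}(-\lambda_j)=1 .
\end{equation}
Put $s=\lambda_1+\lambda_2+\lambda_3=(X+Y+1)/(X-1)$. By the ladder identity,
the $\lambda_j$ are not all zero.

\emph{One $\lambda_j$ is nonzero.} Then $X=0$, and $s=-1$ by \eqref{eq:sign}.
Hence $Y=0$ and $(a,b)$ is exceptional, so this case does not occur.

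\emph{Two are nonzero.} Then $X=0$, and their product is $1$ by
\eqref{eq:sign}. The ladder identity reads $2=1-s+1$, so $s=0$ and $Y=-1$.
Exchanging the values $0$ and $1$ exchanges $a$ and $b$, so we may assume $a=0$
and $b^3=-1$. Now $u=[b,b^2]$ and $MA=A\diag(u)A=[b^2,-1,0]$. Therefore
\[
  N=\begin{bmatrix}0&1\\1&b\end{bmatrix}\begin{bmatrix}0&-1\\-1&0\end{bmatrix}
   =-\begin{bmatrix}1&0\\b&1\end{bmatrix},
  \qquad
  N^k=(-1)^k\begin{bmatrix}1&0\\kb&1\end{bmatrix},
\]
and $N$ is aperiodic.

\emph{All three are nonzero.} Then $X=\lambda_1\lambda_2\lambda_3=-1$ by
\eqref{eq:sign}, and
$\lambda_1\lambda_2+\lambda_1\lambda_3+\lambda_2\lambda_3
=\lambda_1\lambda_2\lambda_3\,\overline s=-\overline s$.
The ladder identity reads $2=1-s-\overline s+1$. Thus $Y=-2s$ is purely
imaginary, and since $(a,b)$ is not exceptional, $|Y|\notin\{0,2\}$. But
\[
  \tr M=Y+2X=Y-2,\qquad \det M=\delta\,(X^2+X+Y)=-2Y .
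\]
So $M$ has eigenvalues $Y$ and $-2$, and it is aperiodic.
\end{proof}

It remains to find three unary recognizers. When $a^3\ne b^3$ we use those
underlying the starter gadgets of \cite{KC}. Their independence was checked
there by computer, but it follows from a single linear relation.

\begin{theorem}\label{thm:hard}
If $(a,b)$ is not exceptional and $a^3\ne b^3$, then $\Hol(a,b)$ is \#P-hard,
even on planar inputs.
\end{theorem}

\begin{proof}
Consider the planar unary recognizers
\begin{align*}
  v_0&=\cl(A)=[a,\ b],\\
  v_1&=\cl\bigl(A(A\circ A)A\bigr)=[a^4+2a+b^2,\ \ a^2+2b+b^4],\\
  v_2&=\cl(MA)=[a^4+a^2b+a+b^2,\ \ a^2+b+ab^2+b^4]=v_1+\delta v_0 .
\end{align*}
The determinant with columns $v_0,v_1$ is $\delta(b^3-a^3)\ne0$. As
$\delta\ne0$, the three vectors are pairwise independent. Apply
Theorem~\ref{thm:criterion} with the gadget from Lemma~\ref{lem:aperiodic}.
\end{proof}

When $a=b$, every unary gadget is a multiple of $[1,1]$. We break this symmetry
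by the familiar device of tying all pinned variables together, as in
\cite{DGJ}. This is the only step of the hardness proof that does not preserve
planarity.

\begin{theorem}\label{thm:ising}
If $(a,b)$ is not exceptional and $a^3=b^3$, then $\Hol(a,b)$ is \#P-hard.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:normal} we may assume $a=b$, and then $a\notin\{0,1,-1\}$. We
claim that
\[
  \#\{A\}\mid\{=_3,[1,0]\}\ \le_T\ \#\{A,=_2\}\mid\{=_3\}\ \le_T\ \Hol(a,a).
\]

For the second reduction, note that $M=(a^2+a)A$. So for each $k\ge1$ the
generator $M^{k-1}A$ is a nonzero multiple of $A^k$. These powers lie in the
two-dimensional space of signatures $[x,y,x]$, which contains $=_2$. If $A$ is
aperiodic, Lemma~\ref{lem:interp} supplies $=_2$. If not, then since $A$ is
nonsingular, some $A^k$ with $k\ge1$ is itself a nonzero multiple of $=_2$.

For the first reduction, take an instance with $m$ copies of the recognizer
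$[1,0]$. There is nothing to do if $m=0$. Otherwise replace each copy by $=_3$,
and join these $m$ vertices in a cycle through $m$ generators $=_2$. The $m$
edges that were forced to be $0$ are now forced only to be equal. Both $A$ and
$=_3$ are unchanged when all their arguments are complemented, so the new value
is exactly twice the old one. This proves the claim.

In the leftmost problem we have the unary recognizers $[1,0]$ and
$\cl(A)=[a,a]$. Attaching two copies of the generator $A\,[1,0]=[a,1]$ to $=_3$
gives a third, $[a^2,1]$. They are pairwise independent because $a\ne0$ and
$a^2\ne1$. By Lemma~\ref{lem:aperiodic} and Theorem~\ref{thm:criterion}, that
problem is \#P-hard.
\end{proof}

\begin{remark}
For $a=b$, the arXiv version of \cite{KC} uses only the $2\times2$ restriction
of $L'$ to signatures $[x,y,x]$, and asserts that its eigenvalues differ in
absolute value for nonreal $a\ne\pm\ii$. This fails at some points. For that
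restriction $\tr^2/\det=\theta^2/(\theta-2)$, where $\theta=a+a^{-1}$. At
$\theta=1+\sqrt3\,\ii$ this equals $2$, so the ratio of the eigenvalues is
$\pm\ii$. The proof above uses the full matrix $L$, and needs no special
treatment of such points.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $Z=Y^2/4$, conditions 1--3 say exactly that $(a,b)$ is exceptional. Since
$4(Z-X^3)=(a^3-b^3)^2$, the condition $X^3=Z$ says that $a^3=b^3$.
Theorem~\ref{thm:easy} gives all the algorithms. Theorem~\ref{thm:hard} gives
hardness in all other planar cases, and together with Theorem~\ref{thm:ising}
it gives hardness in all other general cases.
\end{proof}

\end{document}
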